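\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\supp}{\operatorname{supp}}
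\newcommand{\sep}{\operatorname{sep}}
\newcommand{\msep}{\operatorname{msep}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\umdimm}{\overline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\lmdimm}{\underline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\lmdimh}{\underline{\mathrm{mdim}}_{\mathrm{H}}}
\newcommand{\mdims}{\mathrm{mdim}_{\mathrm{sep}}}

\title[Waist inequality and mean Hausdorff dimension of fibers]
{Waist inequality for projections and mean Hausdorff dimension of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map between dynamical systems.
We prove that the mean dimension of $X$ is at most the mean dimension of $Y$ plus the supremum of
the lower mean Hausdorff dimensions of the individual fibers of $\pi$.
This answers a question of Shi and Tsukamoto and strengthens a recent theorem of Huo, Ouyang, Shi and Tsukamoto,
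in which fibers are measured by covering numbers and may change with the scale.
We also prove a Hurewicz inequality whose fiber term is a topological invariant of $\pi$.
If $X$ has the marker property and $Y$ has finite mean dimension, this invariant equals the minimum,
over all metrics, of the conditional metric mean dimension.
The main tool is a waist inequality for the volumes of coordinate projections of fibers.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

\subsection{Mean Hausdorff dimension of fibers}

Gromov's waist inequality \cite{Gromov03} finds, for each continuous map $S^n\to\R^m$ with $m\leq n$, one fiber that is large at
all scales at once. Shi and Tsukamoto \cite{ST} brought this circle of ideas into topological dynamics.
Their theorems and the later extensions recalled below produce a large fiber at each scale separately.
In this paper we find one fiber that is large at all scales, for maps between arbitrary dynamical systems.

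We begin with the definitions. A \textbf{dynamical system} $(X,T)$ consists of a nonempty compact metrizable space $X$
and a homeomorphism $T$ of $X$. All metrics are compatible with the topology.
Given a metric $d$ on $X$, put $d_N(x,x')=\max_{0\leq t<N}d(T^tx,T^tx')$.
For $E\subset X$, let $\#(E,d_N,\varepsilon)$ be the least number of open sets of $d_N$-diameter less than $\varepsilon$ that cover $E$.
A continuous map is an \textbf{$\varepsilon$-embedding} if its fibers have diameter less than $\varepsilon$.
Let $\widim_\varepsilon(X,d_N)$ be the least dimension of a finite simplicial complex that receives an $\varepsilon$-embedding
from $(X,d_N)$. The \textbf{mean dimension} \cite{Gromov99,LW} is
\[ \mdim(X,T)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N}. \]

Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map.
Its \textbf{lower conditional metric mean dimension} \cite{Liang} is
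\[ \lmdimm(\pi,T,d)=\liminf_{\varepsilon\to0}\lim_{N\to\infty}
   \frac{\sup_{y\in Y}\log\#(\pi^{-1}(y),d_N,\varepsilon)}{N\log(1/\varepsilon)}. \]
The upper version $\umdimm(\pi,T,d)$ has $\limsup$ in place of $\liminf$.

The main technical theorem of Shi and Tsukamoto \cite[Theorem 4.1]{ST} concerns systems with the following property.
\begin{itemize}
\item[$(\ast)_s$] There are $N_n\to\infty$, $M_n$ with $M_n/N_n\to s$, and continuous maps $\psi_n:[0,1]^{M_n}\to X$ such that
$\norm{u-u'}_\infty\leq d_{N_n}(\psi_n(u),\psi_n(u'))$ for all $u,u'$.
\end{itemize}
For these systems they proved $\lmdimm(\pi,T,d)\geq s-2\,\mdim(Y,S)$, and $\lmdimm(\pi,T,d)\geq s-b$ when $Y$ is the full shift
$([0,1]^b)^\Z$. When $X$ is a full shift on a cube, the factor $2$ was removed by Tsukamoto \cite{TsuII};
see Liang \cite[Theorem 6.14]{LiangSofic} for sofic groups.
Very recently Huo, Ouyang, Shi and Tsukamoto \cite[Theorem 1.5]{HOST} proved that
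\begin{equation}\label{eq: HOST}
 \mdim(X,T)\leq\mdim(Y,S)+\lmdimm(\pi,T,d)
\end{equation}
for all systems.

In \eqref{eq: HOST} the supremum over $y$ is taken before the limits.
Shi and Tsukamoto \cite[Remark 4.2 (1)]{ST} asked whether their theorem remains true for the smaller quantity
\[ \lmdimm(\pi,T,d)_{\mathrm{fiber}}=\sup_{y\in Y}\,\liminf_{\varepsilon\to0}\limsup_{N\to\infty}
   \frac{\log\#(\pi^{-1}(y),d_N,\varepsilon)}{N\log(1/\varepsilon)}. \]
We show that one can go further and pass from Minkowski dimension to Hausdorff dimension.
For a nonempty closed set $E\subset X$ and $0<\varepsilon<1$, let $\dim_{\mathrm H}(E,d_N,\varepsilon)$ be the supremum of the $s\geq0$ such that
$\sum_l\diam(E_l,d_N)^s\geq1$ for every finite or countable cover $\{E_l\}$ of $E$ by nonempty sets of $d_N$-diameter less than
$\varepsilon$. (Here $0^0=1$.) Following Lindenstrauss and Tsukamoto \cite{LT}, define the \textbf{lower mean Hausdorff dimension} by
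\[ \lmdimh(E,T,d)=\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\dim_{\mathrm H}(E,d_N,\varepsilon)}{N}. \]
We give it the value $0$ for $E=\emptyset$.
Since $\dim_{\mathrm H}(E,d_N,\varepsilon)\leq\log\#(E,d_N,\varepsilon)/\log(1/\varepsilon)$,
\begin{equation}\label{eq: chain}
 \sup_{y\in Y}\lmdimh(\pi^{-1}(y),T,d)\leq\lmdimm(\pi,T,d)_{\mathrm{fiber}}\leq\lmdimm(\pi,T,d)\leq\umdimm(\pi,T,d).
\end{equation}

\begin{theorem}\label{theorem: fiber}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map between dynamical systems and let $d$ be a metric on $X$. Then
\[ \mdim(X,T)\leq\mdim(Y,S)+\sup_{y\in Y}\lmdimh(\pi^{-1}(y),T,d). \]
More precisely, if $\mdim(Y,S)<\infty$, then for each $\varepsilon>0$ there is an ergodic $S$-invariant probability measure $\nu$ such that
\begin{equation}\label{eq: precise}
 \lmdimh(\pi^{-1}(y),T,d)\geq\lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N}-\mdim(Y,S)\quad\text{for $\nu$-a.e. }y.
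\end{equation}
\end{theorem}

When $Y$ is a point, this is the inequality between mean dimension and mean Hausdorff dimension proved in \cite{LT}.
In the setting of \cite{ST} the bound is attained by an actual fiber:

\begin{corollary}\label{corollary: cubes}
Suppose $(X,T,d)$ satisfies $(\ast)_s$. Then every equivariant continuous map $\pi:(X,T)\to(Y,S)$ has a fiber with
\[ \lmdimh(\pi^{-1}(y),T,d)\geq s-\mdim(Y,S). \]
\end{corollary}

This answers the question of Shi and Tsukamoto. It applies to $([0,1]^a)^\Z$ with $s=a$, where the coordinate projections to
$([0,1]^b)^\Z$ show that it is sharp, and to the minimal systems of \cite[Theorem 1.8]{ST}.

\begin{example}
The first two inequalities in \eqref{eq: chain} can be strict. For a compact set $K\subset[0,1]$ we give $K^\Z$ the metric
$\sum_t2^{-|t|}|x_t-x'_t|$.

(1) For $K=\{0\}\cup\{1/n\mid n\geq1\}$ the shift $K^\Z$ has metric mean dimension $1/2$ and mean Hausdorff dimension $0$
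(\cite{TsuF}; see also \cite[Corollary D]{LPSS}). So for the projection $Y\times K^\Z\to Y$ the last term of \eqref{eq: HOST} is $1/2$,
while the fiber term of Theorem \ref{theorem: fiber} is $0$.

(2) Take $K_1,K_2$ of lower Minkowski dimension $0$ whose union has positive lower Minkowski dimension.
For the natural map from $K_1^\Z\sqcup K_2^\Z$ onto two fixed points, $\lmdimm(\pi,T,d)_{\mathrm{fiber}}=0<\lmdimm(\pi,T,d)$.
\end{example}

\subsection{A topological analogue of the Hurewicz theorem}\label{subsection: topological}

The classical Hurewicz theorem \cite[Theorem VI 7]{HW} reads $\dim X\leq\dim Y+\sup_y\dim f^{-1}(y)$, and no metric appears in it.
One would like a metric-free statement for mean dimension too. Tsukamoto \cite{TsuH} showed that the literal translation is false:
a map can decrease mean dimension although all of its fibers have mean dimension zero.
We propose another fiber term, modeled on the Eilenberg--Otto description of dimension by separators \cite{EO}.

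A \textbf{pair} in $X$ means a pair $(A,B)$ of disjoint closed subsets. Let $C,E\subset X$ be closed.
We say that $C$ \textbf{separates $(A,B)$ in $E$} if $E\setminus C$ is the union of two disjoint relatively open sets, one containing
$A\cap E$ and the other containing $B\cap E$. Any of these sets may be empty. This property passes from $E$ to its closed subsets.
The \textbf{order} of a family $(C_i)$ is $\max_x|\{i\mid x\in C_i\}|$.

Let $\A=((A_i,B_i))_{i=1}^n$ be a finite family of pairs and $f$ a continuous map defined on $X$.
Let $\sep(\A|f)$ be the least order of a family $(C_i)_{i=1}^n$ of closed subsets of $X$ such that $C_i$ separates $(A_i,B_i)$
\emph{in every fiber of $f$}. For constant $f$ we write $\sep(\A)$.

Now let $\pi:(X,T)\to(Y,S)$ be equivariant, and let $\A_N$ be the family of the $nN$ pairs $(T^{-t}A_i,T^{-t}B_i)$, $0\leq t<N$.
As $T$ maps fibers homeomorphically onto fibers, $\sep(\A_N|\pi)$ is subadditive in $N$. We set
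\[ \msep(\A|\pi)=\lim_{N\to\infty}\frac{\sep(\A_N|\pi)}{N}=\inf_{N\geq1}\frac{\sep(\A_N|\pi)}{N},\qquad
   \mdims(\pi,T)=\sup_{\A}\msep(\A|\pi), \]
and write $\msep(\A)$ when $Y$ is a point. We call $\mdims(\pi,T)$ the \textbf{separation mean dimension} of $\pi$.
It is a topological invariant, and it equals $\mdim(X,T)$ when $Y$ is a point (Remark \ref{remark: absolute}).
The separators in different fibers are tied together only by the requirement that each $C_i$ be closed.
This requirement is enough to restore the Hurewicz theorem.

\begin{theorem}\label{theorem: topological}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map.
\begin{enumerate}
\item $\mdim(X,T)\leq\mdim(Y,S)+\mdims(\pi,T)$.
\item If $\mdim(Y,S)<\infty$, then $\mdims(\pi,T)\leq\sup_{y\in Y}\lmdimh(\pi^{-1}(y),T,d)$ for every metric $d$ on $X$.
\end{enumerate}
\end{theorem}

The next theorem says that (1) is exactly what one gets by choosing the best metric in Theorem \ref{theorem: fiber}.
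A system $(X,T)$ has the \textbf{marker property} if for each $J$ there is an open set $U$ with $X=\bigcup_{t\in\Z}T^tU$ and
$U\cap T^tU=\emptyset$ for $0<t<J$. Infinite minimal systems and their extensions have this property.

\begin{theorem}\label{theorem: optimal metric}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map. Suppose that $(X,T)$ has the marker property and $\mdim(Y,S)<\infty$. Then
\[ \mdims(\pi,T)=\min_d\,\sup_{y\in Y}\lmdimh(\pi^{-1}(y),T,d)=\min_d\,\umdimm(\pi,T,d), \]
where $d$ runs over the metrics on $X$. There is one metric for which all four quantities in \eqref{eq: chain} equal $\mdims(\pi,T)$.
\end{theorem}

When $Y$ is a point, this recovers the existence of a metric realizing mean dimension, due to Lindenstrauss \cite{Lin} and
Lindenstrauss--Tsukamoto \cite{LT}. We do not know whether the two hypotheses are needed.
The need for the marker property is an open question already when $Y$ is a point \cite[Problem 1.6]{LT}.
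The other hypothesis costs nothing in Theorem \ref{theorem: fiber}, but it leaves the following question.

\begin{problem}
Does Theorem \ref{theorem: topological} (2) hold when $\mdim(Y,S)=\infty$?
\end{problem}

\subsection{Waist inequality for projections}

A bound on covering numbers is a separate statement for each scale, and different scales may select different fibers in the limit
$N\to\infty$. We use instead the Lebesgue measure of a coordinate projection of a fiber.
This one number controls all scales, and it is submultiplicative along orbits.
For $I\subset\{1,\dots,n\}$ let $\pr_I:[0,1]^n\to[0,1]^I$ be the projection, and let $\vol$ denote Lebesgue measure on $[0,1]^I$.
For the cube, our waist inequality takes the following form.

\begin{theorem}\label{theorem: cube}
Let $P$ be a finite simplicial complex of dimension $m<n$ and let $f:[0,1]^n\to P$ be continuous.
There are $p\in P$ and $I\subset\{1,\dots,n\}$ with $|I|=n-m$ such that $\vol(\pr_If^{-1}(p))\geq8^{-n}$.
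\end{theorem}

This implies $\#(f^{-1}(p),\norm{\cdot}_\infty,r)\geq8^{-n}r^{m-n}$ for all $r>0$, which is the estimate that
\cite[Corollary 2.4]{ST} derives, for maps to $\R^m$, from Klartag's waist inequality \cite{Klartag}.
The general form, Theorem \ref{theorem: waist}, allows any compact domain.
The waist inequality of \cite{HOST} also allows domains of arbitrary topology. It estimates covering numbers, with a small loss in the
exponent and with a fiber that depends on the radius.

\subsection{Organization of the paper}

The general waist inequality is proved in \S\ref{section: waist}.
In \S\ref{section: separators} we collect elementary facts on separators and deduce Theorem \ref{theorem: cube}.
The main technical theorem is in \S\ref{section: main}; Theorems \ref{theorem: fiber} and \ref{theorem: topological} and
Corollary \ref{corollary: cubes} follow from it. Theorem \ref{theorem: optimal metric} is proved in \S\ref{section: metric}.

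\section{Waist inequality}\label{section: waist}

Throughout this section $P$ is a finite simplicial complex of dimension at most $m$.

\subsection{General position}

\begin{lemma}\label{lemma: general position}
Let $V$ and $V'$ be finite-dimensional Euclidean spaces.
\begin{enumerate}
\item Let $L_p:V\to V'$ $(p\in P)$ be a continuous family of linear maps of rank at least $m+1$.
The maps $v\in C(P,V)$ with $L_pv(p)\neq0$ for all $p$ form an open dense set.
\item Let $Q_p$ $(p\in P)$ be a continuous family of quadratic forms on $V$, each negative definite on some subspace of
dimension $m+1$. Then there is $\xi\in C(P,V)$ with $|\xi(p)|=1$ and $Q_p(\xi(p))<0$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $P$ by finitely many compact sets $P'$, on each of which a fixed $(m+1)\times(m+1)$ submatrix $L'_p$ of $L_p$ is invertible.
The condition that $L_pv(p)\neq0$ on $P'$ is open, so it suffices to show that it is dense.
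Given $v$, let $u:P\to\R^{m+1}$ consist of the entries of $L_pv(p)$ in the rows of $L'_p$.
A piecewise linear map $P\to\R^{m+1}$ has nowhere dense image, so there are maps $u'$ arbitrarily close to $u$ that never vanish.
On $P'$, add $(L'_p)^{-1}(u'(p)-u(p))$ to the coordinates of $v$ given by the columns of $L'_p$.
By Tietze's theorem this small correction extends to a small correction on $P$.

(2) Regard $Q_p$ as a symmetric matrix and apply the function $t\mapsto\min(t,0)$ to it.
The result $L_p$ is continuous in $p$. Its image is the sum of the negative eigenspaces of $Q_p$, which has dimension at least $m+1$.
Take $v$ as in (1) and put $\xi(p)=L_pv(p)/|L_pv(p)|$.
\end{proof}

\subsection{Avoiding a family of small sets}

For a real function $z$ on a finite set $\Omega$, let $\Max z\subset\Omega$ be the set of points at which $z$ attains its maximum.

\begin{proposition}\label{prop: avoidance}
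Let $n\geq1$ and let $\Omega$ be a finite set with $|\Omega|\geq m+2$. Let $b:P\times\Omega^n\to(0,\infty)$ be continuous, and suppose that
\[ |\Omega|^{-n}\sum_{\theta\in\Omega^n}b(p,\theta)<2^{-(n+m+1)}\quad\text{for all }p\in P. \]
Then there are continuous maps $z_1,\dots,z_n:P\to\R^\Omega$ such that $b(p,\theta)<1$ whenever
$\theta\in\Max z_1(p)\times\dots\times\Max z_n(p)$.
\end{proposition}

We deform the average of $b$ into its value at the maximizers by lowering a temperature $\alpha$ from $1$ to $0$.
The cost per unit of temperature is an entropy. At a critical point with large entropy the Hessian has many negative directions,
so an $m$-parameter family can be pushed downhill.

The principle behind the last step is the usual Morse index bound of min-max theory (see \cite{LS}).
The waist inequality of \cite{HOST} also rests on an avoidance statement, proved there by Morse theory on spheres.
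The use of a trace bound in Step 2 is akin to arguments for randomized rounding (see \cite{Bansal}).

\begin{proof}
\emph{Step 1: The functional.}
Let $V=(\R^\Omega)^n$ with the standard inner product. For $0<\alpha\leq1$, $p\in P$ and $z=(z_1,\dots,z_n)\in V$ put
\[ G_\alpha(p,z)=\log\sum_{\theta\in\Omega^n}b(p,\theta)e^{z_1(\theta_1)+\dots+z_n(\theta_n)}
   -\alpha\sum_{i=1}^n\log\sum_{\omega\in\Omega}e^{z_i(\omega)/\alpha}. \]
Let $\Sigma$ be the compact space of all tuples $(\nu,\mu_1,\dots,\mu_n)$, where $\nu$ is a probability measure on $\Omega^n$ and the
$\mu_i$ are probability measures on $\Omega$. Write $\nu_i$ for the $i$-th marginal of $\nu$.
To a point of $\Sigma$ we attach a number $H$, a vector $g\in V$ and a quadratic form $Q$ on $V$:
\begin{gather*}
 H=-\sum_{i}\sum_\omega\mu_i(\omega)\log\mu_i(\omega),\qquad g=(\nu_i-\mu_i)_{i=1}^n,\\
 Q(u)=\Var_\nu\Bigl(\sum_iu_i(\theta_i)\Bigr)-\frac1\alpha\sum_i\Var_{\mu_i}(u_i).
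\end{gather*}
These depend continuously on the point of $\Sigma$. A triple $(\alpha,p,z)$ determines a point of $\Sigma$ by
\[ \nu(\theta)\propto b(p,\theta)e^{z_1(\theta_1)+\dots+z_n(\theta_n)},\qquad\mu_i(\omega)\propto e^{z_i(\omega)/\alpha}. \]
Direct differentiation shows that, at this point, $g$ and $Q$ are the gradient and the Hessian of $G_\alpha(p,\cdot)$, and that
\[ \partial_\alpha G_\alpha=-H,\qquad\partial_\alpha^2G_\alpha=-\alpha^{-3}\sum_i\Var_{\mu_i}(z_i)\leq0. \]

Fix $\alpha$. The third derivative of $G_\alpha(p,\cdot)$ in a direction $u$ is a fixed linear combination of third central moments
of $\sum_iu_i(\theta_i)$ and of the $u_i$. So it is $O(|u|^3)$ uniformly in $p$ and $z$.
Moreover $H$ is a uniformly continuous function of $z$, since $\mu_i$ is a Lipschitz function of $z_i$.
Use concavity in $\alpha$ at the point $z+u$, and then Taylor's formula. For $h\downarrow0$ and $|u|=O(\sqrt h)$ we obtain
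\begin{equation}\label{eq: Taylor}
 G_{\alpha-h}(p,z+u)\leq G_\alpha(p,z)+hH+\langle g,u\rangle+\tfrac12Q(u)+o(h),
\end{equation}
uniformly in $p\in P$ and $z\in V$. Here $H,g,Q$ are evaluated at $(\alpha,p,z)$.

If $\theta_i\in\Max z_i$ for all $i$, then keeping only one term of the first sum in $G_\alpha$ gives
\begin{equation}\label{eq: lower bound}
 G_\alpha(p,z)\geq\log b(p,\theta)-\alpha n\log|\Omega|.
\end{equation}
Hence the min-max value
\[ w(\alpha)=\inf_{z\in C(P,V)}\ \max_{p\in P}G_\alpha(p,z(p)) \]
is finite. It is Lipschitz on $(0,1]$ because $0\leq H\leq n\log|\Omega|$. The choice $z=0$ shows that
\begin{equation}\label{eq: start}
 w(1)<-(n+m+1)\log2.
\end{equation}

\emph{Step 2: Critical points of small index have small entropy.}
Fix $0<\alpha<1$. Let $\lambda$ be the $(m+2)$-th smallest eigenvalue of $Q$, counted with multiplicity.
It is a continuous function on $\Sigma$. We claim that, on $\Sigma$,
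\begin{equation}\label{eq: index}
 g=0\ \text{ and }\ \lambda\geq0\quad\Longrightarrow\quad H\leq M(\alpha):=n\log\Bigl(1+\frac{m+1}{n(1-\alpha)}\Bigr).
\end{equation}
Let $V_0$ be the space of $u\in V$ such that each $u_i$ vanishes outside $\supp\mu_i$ and has $\mu_i$-mean zero.
Its dimension is $D=\sum_i(|\supp\mu_i|-1)$. The form $\sum_i\Var_{\mu_i}(u_i)$ is positive definite on $V_0$.
It has an orthonormal basis in which each vector has only one nonzero component $u_i$.
Since $\nu_i=\mu_i$, the nonnegative form $\Var_\nu(\sum_iu_i(\theta_i))$ takes the value $1$ on each basis vector.
Its matrix in this basis therefore has trace $D$, and at most $\alpha D$ of its eigenvalues are $\geq1/\alpha$.
So $Q$ is negative definite on a subspace of dimension at least $(1-\alpha)D$.
From $\lambda\geq0$ we get $(1-\alpha)D\leq m+1$. Thus
\[ H\leq\sum_i\log|\supp\mu_i|\leq n\log(1+D/n)\leq M(\alpha). \]

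\emph{Step 3: A differential inequality.}
Keep $\alpha$ fixed, let $\eta>0$, and put $\lambda_-=\max(-\lambda,0)$.
By \eqref{eq: index}, the function $|g|^2+\lambda_-^2/2$ is positive on the compact set $\{H\geq M(\alpha)+\eta\}\subset\Sigma$.
So there is $K>0$ with
\begin{equation}\label{eq: K}
 H-K\bigl(|g|^2+\tfrac12\lambda_-^2\bigr)\leq M(\alpha)+\eta\quad\text{on all of }\Sigma.
\end{equation}
Let $z\in C(P,V)$ and $0<h<\alpha$. We evaluate $H,g,Q,\lambda$ at $(\alpha,p,z(p))$, so that they become continuous functions of $p$.
They are bounded on $\Sigma$, so all error terms below are uniform in $p$ and in the map $z$. Consider the quadratic form
\[ u\longmapsto Q(u)+h^{-2}\langle g,u\rangle^2-(\lambda+h)|u|^2. \]
It is negative definite on the intersection of $g^\perp$ with the span of the first $m+2$ eigenvectors of $Q$.
This subspace has dimension at least $m+1$.
Lemma \ref{lemma: general position} (2) gives a continuous unit vector field $\xi$ on which the form is negative. In particular
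\[ Q(\xi)\leq\lambda+h,\qquad\langle g,\xi\rangle=O(h). \]
Define $u\in C(P,V)$ by $u=\sqrt{hK\lambda_-}\,\xi-hKg$. Then $|u|=O(\sqrt h)$ and, as $\lambda_-\lambda=-\lambda_-^2$,
\[ \langle g,u\rangle=-hK|g|^2+O(h^{3/2}),\qquad Q(u)\leq-hK\lambda_-^2+O(h^{3/2}). \]
By \eqref{eq: Taylor} and \eqref{eq: K},
\[ G_{\alpha-h}(p,z(p)+u(p))\leq G_\alpha(p,z(p))+h(M(\alpha)+\eta)+o(h). \]
Take the maximum over $p$ and the infimum over $z$. This gives $w(\alpha-h)\leq w(\alpha)+h(M(\alpha)+\eta)+o(h)$.
Since $\eta$ is arbitrary, $-w'(\alpha)\leq M(\alpha)$ wherever $w$ is differentiable.

\emph{Step 4: Integration.} We have
\[ \int_0^1M(\alpha)\,d\alpha=n\log\frac{n+m+1}{n}+(m+1)\log\frac{n+m+1}{m+1}\leq(n+m+1)\log2. \]
As $w$ is Lipschitz, Step 3 and \eqref{eq: start} yield $\gamma>0$ such that $w(\alpha)<-\gamma$ for all $\alpha\in(0,1]$.
Choose $\alpha$ with $\alpha n\log|\Omega|<\gamma$, and $z\in C(P,V)$ with $\max_pG_\alpha(p,z(p))<-\gamma$.
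By \eqref{eq: lower bound}, this $z$ has the required property.
\end{proof}

\subsection{Projections of fibers}

A continuous function $X\to[0,1]$ is \textbf{adapted} to a pair $(A,B)$ if it is $0$ on $A$ and $1$ on $B$.
A map $F=(F_1,\dots,F_n):X\to[0,1]^n$ is adapted to $\A=((A_i,B_i))_{i=1}^n$ if each $F_i$ is adapted to $(A_i,B_i)$.

\begin{theorem}[Waist inequality for projections]\label{theorem: waist}
Let $X$ be a compact metrizable space, $F:X\to[0,1]^n$ a map adapted to $\A$, and $f:X\to P$ a continuous map.
If $1\leq k\leq\sep(\A|f)$, then there is $p\in P$ with
\[ \sum_{|I|=k}\vol\bigl(\pr_IF(f^{-1}(p))\bigr)\geq2^{-(n+m+1)}. \]
In particular, one of the terms is at least $2^{-(2n+m+1)}$.
\end{theorem}

\begin{proof}
Put $c=2^{-(n+m+1)}$ and suppose that the sum is less than $c$ for every $p$. The set
\[ Z=\{(f(x),\theta)\in P\times[0,1]^n\mid x\in X,\ F_i(x)=\theta_i\text{ for at least $k$ indices }i\} \]
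is compact. Its slice over $p$ is $\bigcup_{|I|=k}\pr_I^{-1}(\pr_IF(f^{-1}(p)))$, which has measure less than $c$.
Take positive continuous functions $b_j$ on $P\times[0,1]^n$ that decrease pointwise to the indicator function of $Z$.
The open sets $\{p\mid\int b_j(p,\theta)\,d\theta<c\}$ increase with $j$ and cover $P$, so one of them equals $P$.
Call the corresponding function $b$. It satisfies $b\geq1$ on $Z$.

Let $\Omega\subset(0,1)$ be the set of midpoints of a subdivision of $[0,1]$ into sufficiently many equal intervals.
By uniform continuity, the average of $b(p,\cdot)$ over $\Omega^n$ is less than $c$ for all $p$.
Take $z_1,\dots,z_n$ from Proposition \ref{prop: avoidance} and put
\[ C_i=\{x\in X\mid F_i(x)\in\Max z_i(f(x))\}. \]
This set is closed and disjoint from $A_i\cup B_i$. For $p\in P$ pick $\omega\in\Max z_i(p)$.
Then $f^{-1}(p)\setminus C_i$ splits into the parts where $F_i<\omega$ and where $F_i>\omega$.
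So $C_i$ separates $(A_i,B_i)$ in every fiber of $f$.

Since $\sep(\A|f)\geq k$, some $x$ lies in $k$ of the sets $C_i$. Put $\theta_i=F_i(x)$ for these indices, and choose any
$\theta_i\in\Max z_i(f(x))$ for the others. Then $(f(x),\theta)\in Z$ and $b(f(x),\theta)<1$, a contradiction.
\end{proof}

\section{A preliminary on separators}\label{section: separators}

In this section $X$ and $Y$ are compact metrizable spaces and $\A=((A_i,B_i))_{i=1}^n$ is a family of pairs in $X$.
We first spread separators from a fiber to the nearby fibers.

\begin{lemma}\label{lemma: local}
Let $\pi:X\to Y$ be continuous. There are closed sets $C_i\subset X\setminus(A_i\cup B_i)$ of order $\sep(\A|\pi)$,
a finite partition of unity $(\varphi_\omega)_{\omega\in\Omega}$ on $Y$, and functions $g_{i,\omega}$ adapted to $(A_i,B_i)$ such that
\begin{equation}\label{eq: local}
 \varphi_\omega(\pi(x))>0\ \text{ and }\ x\notin C_i\quad\Longrightarrow\quad g_{i,\omega}(x)\in\{0,1\}.
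\end{equation}
In particular, $C_i$ separates $(A_i,B_i)$ in any closed set on which one of the functions $\varphi_\omega\circ\pi$ is everywhere positive.
\end{lemma}

\begin{proof}
Let $(C_i^0)$ realize $\sep(\A|\pi)$. Every point lies in a fiber, so $C_i^0$ is disjoint from $A_i\cup B_i$.
By compactness, sufficiently small closed neighborhoods $C_i$ of the $C_i^0$ have the same order and are still disjoint from $A_i\cup B_i$.

Fix $y\in Y$ and $i$. Write $\pi^{-1}(y)\setminus C_i^0=U\sqcup U'$ with relatively open sets $U\supset A_i\cap\pi^{-1}(y)$ and
$U'\supset B_i\cap\pi^{-1}(y)$. The sets $A_i\cup(U\setminus\operatorname{int}C_i)$ and $B_i\cup(U'\setminus\operatorname{int}C_i)$ are
compact and disjoint. Take a continuous $g_{i,y}:X\to[0,1]$ that is $0$ near the first and $1$ near the second.
The compact set $\overline{\{0<g_{i,y}<1\}}\setminus\operatorname{int}C_i$ misses $\pi^{-1}(y)$.
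So it misses $\pi^{-1}(W_y)$ for an open neighborhood $W_y$ of $y$, which we may take to be the same for all $i$.
Choose a finite subcover of $\{W_y\}$ and a partition of unity subordinate to it.
\end{proof}

The next lemma is a finite-scale form of the classical proof of the Hurewicz theorem.

\begin{lemma}\label{lemma: gluing}
Let $f:X\to P$ be a continuous map to a finite simplicial complex of dimension at most $m$. Then $\sep(\A)\leq m+\sep(\A|f)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma: local} to $f$. Choose continuous maps $z_1,\dots,z_n:P\to\R^\Omega$ with
$|z_i(p)(\omega)-\varphi_\omega(p)|<1/(2|\Omega|)$. Then $\varphi_\omega(p)>0$ for all $\omega\in\Max z_i(p)$.

For distinct indices $i_0,\dots,i_m$ and elements $\omega_j\neq\omega'_j$ of $\Omega$, the linear map
$z\mapsto(z_{i_j}(\omega_j)-z_{i_j}(\omega'_j))_{j=0}^m$ has rank $m+1$. There are finitely many such maps.
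By Lemma \ref{lemma: general position} (1) we can therefore choose the $z_i$ so that, for each $p$, at most $m$ indices $i$ satisfy
$|\Max z_i(p)|\geq2$. Put
\begin{align*}
 U_i&=\{x\mid g_{i,\omega}(x)<1/2\text{ for all }\omega\in\Max z_i(f(x))\},\\
 U'_i&=\{x\mid g_{i,\omega}(x)>1/2\text{ for all }\omega\in\Max z_i(f(x))\}.
\end{align*}
These sets are open, because $\Max z_i(p')\subset\Max z_i(p)$ for $p'$ near $p$.
They are disjoint and contain $A_i$ and $B_i$ respectively. So $X\setminus(U_i\cup U'_i)$ separates $(A_i,B_i)$ in $X$.
By \eqref{eq: local}, a point $x$ of this set satisfies $x\in C_i$ or $|\Max z_i(f(x))|\geq2$.
Hence these separators have order at most $m+\sep(\A|f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: cube}]
Let $\A$ consist of the $n$ pairs of opposite facets of $[0,1]^n$.
Closed sets separating these pairs in the cube always have a common point \cite[Chapter IV, \S1]{HW}, so $\sep(\A)=n$.
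By Lemma \ref{lemma: gluing}, $\sep(\A|f)\geq n-m$. Apply Theorem \ref{theorem: waist} with $F=\mathrm{id}$, and note that $2n+m+1\leq3n$.
\end{proof}

\begin{lemma}\label{lemma: width}
Let $(X,T)$ be a dynamical system with a metric $d$, and let $\varepsilon>0$.
There is a finite family of pairs $\A$ such that $\widim_\varepsilon(X,d_N)\leq\sep(\A_N)$ for all $N$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many balls $A_i=\{x\mid d(x,x_i)\leq\varepsilon/4\}$ and put $B_i=\{x\mid d(x,x_i)\geq\varepsilon/2\}$.
Lemma \ref{lemma: local}, for a constant map, gives a map $G$ adapted to $\A_N$ with values in the $\sep(\A_N)$-dimensional skeleton of
a cube. Suppose $G(x)=G(x')$ and $0\leq t<N$. Choose $i$ with $T^tx\in A_i$.
The $(i,t)$-coordinate of $G(x')$ is then $0$, so $T^tx'\notin B_i$ and $d(T^tx,T^tx')\leq3\varepsilon/4$.
Thus $G$ is an $\varepsilon$-embedding for $d_N$.
\end{proof}

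\section{Main technical theorem}\label{section: main}

\begin{theorem}[Main technical theorem]\label{theorem: main}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map, $d$ a metric on $X$, and $\A=((A_i,B_i))_{i=1}^L$ a family of pairs in $X$.
\begin{enumerate}
\item $\msep(\A)\leq\mdim(Y,S)+\msep(\A|\pi)$.
\item If $\mdim(Y,S)<\infty$, there is an ergodic $S$-invariant probability measure for which almost every $y\in Y$ satisfies
$\lmdimh(\pi^{-1}(y),T,d)\geq\msep(\A|\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a metric $d'$ on $Y$.

(1) Fix $M\geq1$ and apply Lemma \ref{lemma: local} to $\A_M$ and $\pi$.
We get closed sets $C_{i,r}$ $(1\leq i\leq L,\ 0\leq r<M)$ and a partition of unity $(\varphi_\omega)$.
Choose $\delta>0$ such that each subset of $Y$ of diameter less than $\delta$ lies in some $\{\varphi_\omega>0\}$.
For $N=qM$, take a $\delta$-embedding $e:(Y,d'_N)\to P$ with $\dim P=\widim_\delta(Y,d'_N)$, and put $f=e\circ\pi$.

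If $E$ is a fiber of $f$ and $0\leq j<q$, then $\pi(T^{jM}E)$ has diameter less than $\delta$.
So the $C_{i,r}$ separate the pairs of $\A_M$ in $T^{jM}E$. Therefore the sets $T^{-jM}C_{i,r}$ separate the pairs of $\A_N$ in every
fiber of $f$, and $\sep(\A_N|f)\leq q\sep(\A_M|\pi)$. By Lemma \ref{lemma: gluing},
\[ \frac{\sep(\A_N)}{N}\leq\frac{\widim_\delta(Y,d'_N)}{N}+\frac{\sep(\A_M|\pi)}{M}. \]
Let $q\to\infty$ and then $M\to\infty$.

(2) Put $s=\msep(\A|\pi)$. We may assume $s>0$.

\emph{Step 1: A subadditive quantity.}
Using distance functions, take a map $F:X\to[0,1]^L$ adapted to $\A$ that is $\Lambda$-Lipschitz from $d$ to $\norm{\cdot}_\infty$
for some $\Lambda\geq1$. The map
\[ F_{[N]}(x)=(F(x),F(Tx),\dots,F(T^{N-1}x))\in[0,1]^{LN} \]
is adapted to $\A_N$ and is $\Lambda$-Lipschitz for $d_N$. For a closed set $E\subset X$ and an integer $\tau\geq1$ put
\[ v^\tau_N(E)=\max_{I\subset\{1,\dots,LN\}}\bigl(\tau|I|+\log\vol(\pr_IF_{[N]}(E))\bigr). \]
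The term for $I=\emptyset$ is defined to be $0$, even if $E$ is empty. This quantity is monotone in $E$, and
\begin{equation}\label{eq: subadditive}
 0\leq v_N^\tau(E)\leq\tau LN,\qquad v^\tau_{N+N'}(E)\leq v_N^\tau(E)+v^\tau_{N'}(T^NE).
\end{equation}
The last inequality holds because $F_{[N+N']}(E)\subset F_{[N]}(E)\times F_{[N']}(T^NE)$.
Continuous images commute with decreasing intersections of compact sets. Hence
\begin{equation}\label{eq: from above}
 v_N^\tau(E_j)\downarrow v_N^\tau(E)\quad\text{whenever closed sets $E_j$ decrease to $E$}.
\end{equation}
For $y\in Y$ and $\delta\geq0$ let $B_\delta(y)=\{y'\mid d'(y,y')\leq\delta\}$, and write
\[ v^\tau_{N,\delta}(y)=v_N^\tau(\pi^{-1}(B_\delta(y))),\qquad v_N^\tau(y)=v^\tau_{N,0}(y)=v_N^\tau(\pi^{-1}(y)). \]
By \eqref{eq: from above}, each $v^\tau_{N,\delta}$ is upper semicontinuous on $Y$, and $v^\tau_{N,\delta}\downarrow v^\tau_N$ as
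$\delta\downarrow0$.

\emph{Step 2: Application of the waist inequality.}
Put $\beta=\mdim(Y,S)+1$. For each $j\geq1$ choose $N_j\geq j$ and a $(1/j)$-embedding $e_j:(Y,d'_{N_j})\to P_j$ with
$\dim P_j\leq\beta N_j$. Each fiber of $\pi$ lies in a fiber of $f_j=e_j\circ\pi$, so
\[ k_j:=\sep(\A_{N_j}|f_j)\geq\sep(\A_{N_j}|\pi)\geq sN_j>0. \]
Theorem \ref{theorem: waist} gives a nonempty fiber $E_j$ of $f_j$ and a set $I$ with $|I|=k_j$ such that
$\vol(\pr_IF_{[N_j]}(E_j))\geq2^{-(2LN_j+\beta N_j+1)}$. With $c=(2L+\beta+1)\log2$ we obtain
\begin{equation}\label{eq: large}
 v^\tau_{N_j}(E_j)\geq N_j(\tau s-c)\quad\text{for all }\tau\geq1.
\end{equation}
It is essential that $E_j$ and $c$ do not depend on $\tau$.

\emph{Step 3: An invariant measure.}
Pick $y_j\in\pi(E_j)$. After passing to a subsequence, the measures $\nu_j=N_j^{-1}\sum_{t=0}^{N_j-1}\delta_{S^ty_j}$ converge weakly to an
invariant probability measure $\nu$.

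Fix $M$, $\tau$ and $\delta>0$, and let $j$ be large. For each $0\leq r<M$, cut $[0,N_j)$ into blocks of length $M$ starting at times
congruent to $r$ modulo $M$, and at most two shorter pieces. Apply \eqref{eq: subadditive} and average over $r$. This gives
\[ v^\tau_{N_j}(E_j)\leq\frac1M\sum_{t=0}^{N_j-1}v_M^\tau(T^tE_j)+2\tau LM. \]
If $1/j\leq\delta$, then $T^tE_j\subset\pi^{-1}(B_\delta(S^ty_j))$ for $0\leq t<N_j$. So \eqref{eq: large} implies
\[ \tau s-c\leq\frac1M\int v^\tau_{M,\delta}\,d\nu_j+\frac{2\tau LM}{N_j}. \]
Let $j\to\infty$, using upper semicontinuity, and then let $\delta\to0$. We get
\begin{equation}\label{eq: integral}
 \frac1M\int v_M^\tau\,d\nu\geq\tau s-c\quad\text{for all $M$ and $\tau$}.
\end{equation}

By \eqref{eq: subadditive}, $v^\tau_{N+N'}(y)\leq v^\tau_N(y)+v^\tau_{N'}(S^Ny)$.
Let $Y_0$ be the Borel set of $y$ for which $v^\tau(y)=\lim_Nv_N^\tau(y)/N$ exists for all $\tau$.
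By Kingman's subadditive ergodic theorem $\nu(Y_0)=1$, and \eqref{eq: integral} gives $\int v^\tau d\nu\geq\tau s-c$.
Hence the bounded function
\[ \sigma(y)=\sup_{\tau\geq1}\frac{v^\tau(y)}{\tau}\qquad(y\in Y_0) \]
satisfies $\int\sigma\,d\nu\geq s$, and $Y_1=\{y\in Y_0\mid\sigma(y)\geq s\}$ has positive $\nu$-measure.
Some ergodic component of $\nu$ gives $Y_1$ positive measure.
For this component each $v^\tau$ is almost everywhere constant, again by Kingman's theorem, so $Y_1$ has full measure.

\emph{Step 4: From projections to Hausdorff dimension.}
Let $y\in Y_1$ and $E=\pi^{-1}(y)$. Let $0<s'<s$ and $0<\eta<1$. Choose $\tau$ with $v^\tau(y)>\tau s'$.
For every sufficiently large $N$ there is a set $I$ with
\[ \tau|I|+\log\vol(\pr_IF_{[N]}(E))\geq\tau s'N. \]
It follows that $|I|\geq s'N$ and $\vol(\pr_IF_{[N]}(E))\geq e^{-\tau|I|}$.

Let $\varepsilon>0$ satisfy $\Lambda e^\tau\varepsilon^\eta\leq1$. Consider a countable cover of $E$ by sets of $d_N$-diameters
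$\rho_l<\varepsilon$. The image of the $l$-th set under $\pr_I\circ F_{[N]}$ lies in a cube of side $\Lambda\rho_l$. Therefore
\[ 1\leq\sum_l(\Lambda e^\tau\rho_l)^{|I|}\leq\sum_l\rho_l^{(1-\eta)|I|}. \]
So $\dim_{\mathrm H}(E,d_N,\varepsilon)\geq(1-\eta)s'N$ for all large $N$ and all small $\varepsilon$.
Letting $\eta\to0$ and $s'\to s$, we conclude that $\lmdimh(E,T,d)\geq s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem: fiber}, \ref{theorem: topological} and Corollary \ref{corollary: cubes}]
Given $\varepsilon>0$, take $\A$ from Lemma \ref{lemma: width}. By Theorem \ref{theorem: main} (1),
\begin{equation}\label{eq: combine}
 \lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N}\leq\msep(\A)\leq\mdim(Y,S)+\msep(\A|\pi).
\end{equation}
Since $\varepsilon$ is arbitrary, this proves Theorem \ref{theorem: topological} (1).
Theorem \ref{theorem: topological} (2) follows from Theorem \ref{theorem: main} (2) by taking the supremum over all families of pairs.

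Theorem \ref{theorem: fiber} and Corollary \ref{corollary: cubes} are trivial if $\mdim(Y,S)=\infty$.
Otherwise \eqref{eq: combine} and Theorem \ref{theorem: main} (2) give \eqref{eq: precise}, and letting $\varepsilon\to0$ gives the first
inequality of Theorem \ref{theorem: fiber}.
Finally, $\widim_{1/2}([0,1]^M,\norm{\cdot}_\infty)=M$ by \cite[Lemma 3.2]{LW}.
So $(\ast)_s$ implies $\widim_{1/2}(X,d_{N_n})\geq M_n$, and Corollary \ref{corollary: cubes} follows from \eqref{eq: precise} with
$\varepsilon=1/2$.
\end{proof}

\begin{remark}\label{remark: absolute}
(1) The empty set separates every pair in a one-point set, so $\msep(\A|\mathrm{id}_X)=0$.
Theorem \ref{theorem: main} (1) then gives $\msep(\A)\leq\mdim(X,T)$.
With Lemma \ref{lemma: width}, this shows that $\mdims(\pi,T)=\mdim(X,T)$ when $Y$ is a point.

(2) One cannot put $\mdim(X,T)$ in place of the limit in \eqref{eq: precise}.
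Take systems $X_j$ whose mean dimension and metric mean dimension both equal $1-1/j$ \cite[Theorem 1.8]{ST}.
Let $X$ consist of disjoint rescaled copies of them that converge to a fixed point, and let $\pi$ collapse each $X_j$ to a point.
Then $\mdim(X,T)\geq1$ and $\mdim(Y,S)=0$, but every fiber has lower mean Hausdorff dimension less than $1$.
\end{remark}

\section{Construction of an optimal metric}\label{section: metric}

\subsection{Separators that orbits rarely visit}

The definition of $\msep(\A|\pi)$ allows unrelated separators at different times.
The marker property lets us use the same ones at all times. The function $h$ below comes from the tower construction of Lindenstrauss
\cite{Lin}, as does the idea of changing the phase gradually along an orbit.
Counting visits to exceptional sets is in the spirit of the small boundary property \cite{LW} and of Meyerovitch's dynamical dimension
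\cite{Mey,GPW}.

\begin{lemma}\label{lemma: marker}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map, where $(X,T)$ has the marker property.
Let $\A=((A_i,B_i))_{i=1}^L$ and $s>\msep(\A|\pi)$.
There are a finite partition of unity $(\varphi_\omega)_{\omega\in\Omega}$ on $Y$ and functions $g_{i,\omega}$ adapted to $(A_i,B_i)$
such that the sets
\[ D_i=\{x\in X\mid 0<g_{i,\omega}(x)<1\text{ for some $\omega$ with }\varphi_\omega(\pi(x))>0\} \]
satisfy
\[ \sup_{x\in X}\sum_{t=0}^{N-1}\sum_{i=1}^L1_{D_i}(T^tx)\leq sN\quad\text{for all sufficiently large }N. \]
\end{lemma}

\begin{proof}
Choose $M$ with $k:=\sep(\A_M|\pi)<sM$, and an integer $J\geq3$ with
\begin{equation}\label{eq: J}
 \frac kM+\frac{5L(2M+1)}{J}<s.
\end{equation}
Lemma \ref{lemma: local}, applied to $\A_M$, gives sets $C_{i,r}$ of order $k$, a partition of unity $(\varphi'_a)_{a\in\Omega'}$, and
functions $g'_{i,r,a}$ adapted to $(T^{-r}A_i,T^{-r}B_i)$, where $0\leq r<M$.

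Take $U$ from the marker property for $J$. By compactness there is a compact set $K\subset U$ with
$X=K\cup TK\cup\dots\cup T^RK$ for some $R$. Let $\rho:X\to[0,1]$ be continuous, equal to $1$ on $K$ and to $0$ outside $U$. Put
\[ h(x)=\Bigl(1+\frac1J\Bigr)\sum_{l\geq0}\prod_{j=0}^l\bigl(1-\rho(T^{-j}x)\bigr). \]
The terms with $l\geq R$ vanish, so $h$ is continuous. If $Tx\notin U$, then $h(Tx)=h(x)+1+1/J$.

Take a partition of unity $\chi_0,\dots,\chi_{M-1}$ on $\R/M\Z$ with $\chi_r=1$ on $[r+1/J,\,r+1]$.
For $\omega=(a_0,\dots,a_{M-1})\in\Omega:=(\Omega')^M$ define
\[ \varphi_\omega(y)=\prod_{r=0}^{M-1}\varphi'_{a_r}(S^{-r}y),\qquad
   g_{i,\omega}(x)=\sum_{r=0}^{M-1}\chi_r(h(x))\,g'_{i,r,a_r}(T^{-r}x). \]
Then $(\varphi_\omega)$ is a partition of unity and $g_{i,\omega}$ is adapted to $(A_i,B_i)$.

Let $r(x)\in\{0,\dots,M-1\}$ be the residue of $\lfloor h(x)\rfloor$ modulo $M$.
Call $x$ \emph{regular} if $Tx\notin U$ and the fractional part of $h(x)$ lies in $[1/J,\,1-1/J)$.
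For regular $x$ we have $r(Tx)\equiv r(x)+1\pmod M$ and $\chi_{r(x)}(h(x))=1$. So, by \eqref{eq: local},
\begin{equation}\label{eq: regular}
 x\text{ is regular and }x\in D_i\quad\Longrightarrow\quad T^{-r(x)}x\in C_{i,r(x)}.
\end{equation}

Fix $x$ and consider the times $0\leq t<N$. At most $N/J+1$ of them have $T^{t+1}x\in U$.
Cutting after these times leaves at most $N/J+2$ runs, along each of which $h\bmod1$ advances in steps of $1/J$.
In a run of length $\ell$, the fractional part of $h$ lies outside $[1/J,\,1-1/J)$ at most $2(\ell/J+1)$ times.
Hence $T^tx$ fails to be regular for at most $5N/J+5$ values of $t$.

The regular times thus form at most $5N/J+6$ intervals. Each interval consists of complete cycles, along which $r(T^tx)$ runs through
$0,1,\dots,M-1$, and at most $2M$ other times. In a complete cycle starting at $t_0$ we have $T^{-r(T^tx)}T^tx=T^{t_0}x$ throughout.
By \eqref{eq: regular}, the cycle contributes at most $k$ to the double sum. Every other time contributes at most $L$.
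The double sum is therefore at most
\[ \frac{kN}{M}+L(2M+1)\Bigl(\frac{5N}{J}+6\Bigr), \]
and \eqref{eq: J} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: optimal metric}}

By Theorem \ref{theorem: topological} (2) and \eqref{eq: chain}, it remains to prove the following statement.
It needs no assumption on $Y$.

\begin{theorem}
Let $\pi:(X,T)\to(Y,S)$ be an equivariant continuous map, where $(X,T)$ has the marker property.
There is a metric $d$ on $X$ with $\umdimm(\pi,T,d)\leq\mdims(\pi,T)$.
\end{theorem}

\begin{proof}
We may assume that $s=\mdims(\pi,T)$ is finite. Choose pairs $(A^{(k)},B^{(k)})$, $k\geq1$, such that for any distinct points $x,x'$ there
is $k$ with $x\in A^{(k)}$ and $x'\in B^{(k)}$.

\emph{Step 1: A sequence of families of pairs.}
We define finite families $\A^k$, indexed by sets $I_k$. Let $\A^1$ consist of $(A^{(1)},B^{(1)})$.
Given $\A^k$, apply Lemma \ref{lemma: marker} to $\A^k$ and $s+1/k$.
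We get $\varphi^k_\omega$, $g^k_{i,\omega}$ and $D_i^k$ for $i\in I_k$ and $\omega\in\Omega_k$.
Let $\A^{k+1}$ consist of $(A^{(k+1)},B^{(k+1)})$ and the pairs
\[ \bigl(\{g^k_{i,\omega}\leq(j-1)2^{-k}\},\ \{g^k_{i,\omega}\geq j2^{-k}\}\bigr),\qquad
   (i,\omega,j)\in I_k\times\Omega_k\times\{1,\dots,2^k\}. \]

\emph{Step 2: A consistent sequence of maps.}
Let $\mathcal F_k$ be the set of maps $X\to[0,1]^{I_k}$ adapted to $\A^k$. It is nonempty and complete in the uniform metric.
For $G\in\mathcal F_{k+1}$ put
\[ \bar G_{i,\omega}=2^{-k}\sum_{j=1}^{2^k}G_{i,\omega,j},\qquad
   (R_kG)_i(x)=\sum_{\omega\in\Omega_k}\varphi^k_\omega(\pi(x))\,\bar G_{i,\omega}(x)\quad(i\in I_k). \]
If $g^k_{i,\omega}(x)\in[(j-1)2^{-k},\,j2^{-k}]$, then $\bar G_{i,\omega}(x)$ lies in the same interval. Moreover
\begin{equation}\label{eq: preserve}
 g^k_{i,\omega}(x)\in\{0,1\}\quad\Longrightarrow\quad\bar G_{i,\omega}(x)=g^k_{i,\omega}(x).
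\end{equation}
So $R_k$ maps $\mathcal F_{k+1}$ into $\mathcal F_k$, and its image has diameter at most $2^{-k}$. It is also $1$-Lipschitz.
The sets $R_kR_{k+1}\cdots R_l(\mathcal F_{l+1})$ decrease with $l$ and have diameter at most $2^{-l}$.
Their closures therefore meet in a single point $F^k\in\mathcal F_k$. By continuity, $F^k=R_kF^{k+1}$.

The weights in $R_k$ depend only on $\pi(x)$. Hence
\begin{equation}\label{eq: monotone}
 \pi(x)=\pi(x')\quad\Longrightarrow\quad\norm{F^k(x)-F^k(x')}_\infty\leq\norm{F^{k+1}(x)-F^{k+1}(x')}_\infty.
\end{equation}

\emph{Step 3: Covering the images of fibers.}
Let $x\in\pi^{-1}(y)$. If $T^tx\notin D^k_i$, then by \eqref{eq: preserve} the number $F^k_i(T^tx)$ is the sum of some of the numbers
$\varphi^k_\omega(S^ty)$. So it belongs to a set of at most $2^{|\Omega_k|}$ values that depends only on $y$ and $t$.
For large $N$, there are at most $(s+1/k)N$ indices $(i,t)$ with $0\leq t<N$ and $T^tx\in D_i^k$.

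Write $F^k_{[N]}(x)=(F^k(T^tx))_{0\leq t<N}$. It follows that $F^k_{[N]}(\pi^{-1}(y))$ is contained in a union of at most
$(2^{|\Omega_k|}+1)^{|I_k|N}$ axis-parallel unit cubes of dimension at most $(s+1/k)N$.
For $0<\varepsilon\leq1$, the unit interval is covered by at most $2/\varepsilon$ open intervals of length less than $\varepsilon$.
So there is a constant $c_k\geq1$ such that
\begin{equation}\label{eq: covering}
 \sup_{y\in Y}\log\#\bigl(F^k_{[N]}(\pi^{-1}(y)),\norm{\cdot}_\infty,\varepsilon\bigr)
 \leq N\Bigl(c_k+\Bigl(s+\frac1k\Bigr)\log\frac1\varepsilon\Bigr)
\end{equation}
for all $0<\varepsilon\leq1$ and all large $N$.

\emph{Step 4: The metric.}
Choose a strictly decreasing sequence of positive numbers $a_k\leq e^{-kc_k}$, and define
\[ d(x,x')=\sup_{k\geq1}a_k\norm{F^k(x)-F^k(x')}_\infty. \]
This is a continuous pseudometric. It separates points, because one coordinate of $F^k$ is adapted to $(A^{(k)},B^{(k)})$.
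As $X$ is compact, $d$ is a compatible metric.

Let $a_{k+1}<\varepsilon\leq a_k$. If $x$ and $x'$ lie in the same fiber of $\pi$, then \eqref{eq: monotone} gives
\[ d_N(x,x')\leq\max\Bigl(\norm{F^k_{[N]}(x)-F^k_{[N]}(x')}_\infty,\ a_{k+1}\Bigr). \]
A set of diameter less than $\varepsilon$ has an open neighborhood of diameter less than $\varepsilon$.
So the right-hand side of \eqref{eq: covering} also bounds $\log\#(\pi^{-1}(y),d_N,\varepsilon)$.
Since $c_k\leq\frac1k\log(1/\varepsilon)$, we obtain
\[ \lim_{N\to\infty}\frac{\sup_{y\in Y}\log\#(\pi^{-1}(y),d_N,\varepsilon)}{N\log(1/\varepsilon)}\leq s+\frac2k. \]
As $\varepsilon\to0$ we have $k\to\infty$. Thus $\umdimm(\pi,T,d)\leq s$.
\end{proof}

\end{document}
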